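\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lie}{\mathfrak{g}}
\newcommand{\Fbar}{\bar F}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\renewcommand{\l}{\lambda}
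\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\BiAut}{BiAut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[A Hurwitz bound for rational maps]
{A Hurwitz bound for finite birational dynamical automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of $\PP^N_\CC$, or of any
rationally connected variety of dimension $N$, and let $\l_1(f)$ be its
first dynamical degree. Suppose that $f$ is cohomologically hyperbolic,
or that $f$ preserves no fibration and $\l_1(f)>1$. We prove that every
finite group of birational maps commuting with $f$ has order at most
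$C_N\l_1(f)^{N^2}$, where $C_N$ depends only on $N$. The exponent is
optimal up to a factor of $4$. On an arbitrary projective variety the
same bound holds for abelian groups, so every such finite group is
bounded in terms of $N$ and $\l_1(f)$ alone. We also characterize
endomorphisms of tori and of abelian varieties by their large abelian
groups of symmetries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an irreducible complex projective variety of dimension
$N\ge1$, let $H$ be an ample divisor, and let $f:X\dto X$ be a dominant
rational map. The \emph{dynamical degrees}
\[
  \l_p(f)=\lim_{n\to\infty}\bigl((f^n)^*H^p\cdot H^{N-p}\bigr)^{1/n},
  \qquad 0\le p\le N,
\]
are invariants of birational conjugacy. A map of $\PP^N$ of degree $d$
has $\l_1(f)\le d$.

\begin{definition}
The \emph{birational automorphism group} of $f$ is
\[
  \BiAut(f)=\{\f\in\Bir(X):\f\circ f=f\circ\f\}.
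\]
\end{definition}

Manes and Silverman \cite{MS} classified the semi-stable dominant
quadratic maps of $\PP^2$ whose group of \emph{linear} automorphisms is
finite and of order at least $3$, and they found that the order never
exceeds $24$. They pose the problem of studying maps with large finite
$\BiAut(f)$ \cite[\S3, Problem 4]{MS}. The basic question is how large
such a group can be. This is not a finite computation even for quadratic
maps of the plane, because the elements of $\BiAut(f)$ are not known in
advance to have bounded degree.

Our goal is to bound these groups in every dimension and on every
variety, using only a dynamical degree. Some hypothesis is needed, since
the map
\[
  (x,y)\longmapsto(2x,\;y^2+x^m)
\]
has $\l_1=2$ and commutes with a cyclic group of order $m$. Here the
group acts on a factor, $x\mapsto2x$, whose degrees do not grow. We show
that this is the only obstruction.

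\begin{definition}
Let $\s=f^*:\CC(X)\to\CC(X)$. A field $\CC\subseteq E\subseteq\CC(X)$ is
\emph{invariant} if $\s(E)\subseteq E$, and it is \emph{closed} if it is
algebraically closed in $\CC(X)$. A \emph{piece} of $f$ is a pair of
invariant fields $E\subsetneq F$ with $E$ closed. Thus $f$ descends
along rational maps $X\dto X_F\dto X_E$. The piece is \emph{neutral} if
the first relative dynamical degree $\l_1(F/E)$, which measures degree
growth along the fibers of $X_F\dto X_E$, equals $1$.
\end{definition}

The map $f$ is \emph{primitive} if $\CC$ and $\CC(X)$ are its only
closed invariant fields. It is \emph{cohomologically hyperbolic} if one
of its dynamical degrees is strictly larger than all the others.
Cohomologically hyperbolic maps have no neutral piece, and neither do
primitive maps with $\l_1(f)>1$; see Lemma~\ref{lemma:noneutral}.

\begin{theorem}
\label{theorem:main1}
For every $N\ge1$ there is a constant $C_N$ with the following property.
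Let $X$ be a complex projective variety of dimension $N$, let
$f:X\dto X$ be a dominant rational map with no neutral piece, and let
$G\subseteq\BiAut(f)$ be a finite subgroup.
\begin{itemize}
\item[(a)] If $G$ is abelian, then $\#G\le C_N\l_1(f)^{N^2}$.
\item[(b)] If $X$ is rationally connected, then
$\#G\le C_N\l_1(f)^{N^2}$.
\item[(c)] In all cases, $\#G$ divides
$\lfloor C_N\l_1(f)^{N^2}\rfloor\,!$.
\end{itemize}
\end{theorem}

Theorem~\ref{theorem:main1} comes from a rigidity statement in which the
group need not commute with $f$. We only ask that $f$ descend to the
quotient.

\begin{theorem}
\label{theorem:main2}
Let $f:X\dto X$ be primitive with $\l_1(f)>1$. The following are
equivalent, where $C_N$ depends only on $N=\dim X$.
\begin{itemize}
\item[(a)] There is a finite abelian group $A\subset\Bir(X)$ such that
$f$ descends to $X/A$ and $\#A>C_N\l_1(f)^{N^2}$.
\item[(b)] $f$ is birationally conjugate to a group endomorphism of
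$\GG_m^N$ or of an abelian variety.
\end{itemize}
\end{theorem}

The power maps and the linear theory might suggest that the correct
exponent is $N$. In fact it must be quadratic in $N$.

\begin{theorem}
\label{theorem:main3}
Let $N\ge2$. There are cohomologically hyperbolic maps
$f_m:\PP^N\dto\PP^N$ and finite abelian groups $A_m\subset\BiAut(f_m)$
such that $\l_1(f_m)\to\infty$ and
\[
  \#A_m\ge\bigl(\l_1(f_m)-1\bigr)^{\lfloor(N+1)^2/4\rfloor}.
\]
\end{theorem}

We record what these results say about projective space.

\begin{corollary}
\label{corollary:PN}
Let $f:\PP^N\dto\PP^N$ be dominant of degree $d$, with no neutral piece.
\begin{itemize}
\item[(a)] Every finite subgroup of $\BiAut(f)$ has order at most
$C_Nd^{N^2}$. In particular, one absolute constant bounds these groups
for all quadratic maps of $\PP^2$ with $\l_1(f)\ne\l_2(f)$.
\item[(b)] Suppose that $\BiAut(f)$ is finite. If $f$ and $g$ are
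defined over $k\subset\CC$ and are birationally conjugate over $\bar k$,
then they are birationally conjugate over an extension of $k$ of degree
at most $C_Nd^{N^2}$.
\end{itemize}
\end{corollary}

Here is the plan of the proof. It suffices to treat an abelian group $A$
acting on a piece that cannot be subdivided. Let $W$ be the generic
fiber of that piece.
\begin{itemize}
\item Construct an $A$-invariant polarization of $W$ that $f$ stretches
by a factor $O(\l_1(f))$ and that controls the canonical class.
\item Compare the Seshadri successive minima of $W$ and of $W/A$.
Neither sequence has a large gap, since a gap would produce an invariant
fibration. So if $A$ is large, then every minimum of $W/A$ is far below
every minimum of $W$.
\item Show by a Wronskian argument that the diagonal quotients $W^2/A$
and $W^3/A$ then have exactly $\dim W$ small minima.
\item Use the resulting fibrations to construct a basis of rational
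$1$-forms whose span is preserved by $f$, and deduce that $W$ is
birational to a torus or an abelian variety.
\item On a torus or an abelian variety, bound $\#A$ by a determinant.
\end{itemize}

\section{Background}
\label{section:background}

For morphisms of $\PP^N$ of degree $d\ge2$, Levy \cite{Levy} bounded the
order of the linear automorphism group in terms of $N$ and $d$. De Faria
and Hutz \cite{dFH} obtained the explicit bound $6d^6$ for $N=2$. Such
morphisms are cohomologically hyperbolic, so
Corollary~\ref{corollary:PN} extends Levy's boundedness theorem to
birational symmetries and to maps with indeterminacy.

The known results on $\BiAut(f)$ are mostly about surfaces. For
birational surface maps with $\l_1(f)>1$, Blanc and Cantat \cite{BC}
show that $\langle f\rangle$ has finite index in $\BiAut(f)$. In the
plane they also find a conjugate of $f$ whose degree is bounded in terms
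of $\l_1(f)$. Zhao \cite{Zhao} describes the centralizers of the other
elements of infinite order in the plane Cremona group, and Cantat and
Xie \cite{CX} describe birational conjugacies between morphisms of
$\PP^2$. In higher dimension, Lonjou and Urech \cite{LU} prove a
structure theorem for centralizers of birational maps that are not
pseudo-regularizable, with no bound on torsion. We know of no earlier
uniform bound on finite subgroups of $\BiAut(f)$ for $N\ge3$.

The model for Theorem~\ref{theorem:main1} is the theorem of Hurwitz,
together with its extension $\#\Bir(X)\le C_N\vol(K_X)$ to varieties of
general type by Hacon, McKernan, and Xu \cite{HMX}. For us, a dynamical
degree replaces the canonical volume.

Several ideas in the proof are due to others. Successive minima of line
bundles, and the analogue of Minkowski's second theorem, were introduced
by Ambro and Ito \cite{AI}; see also \cite{Ballay,FL}. They rest on the
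differentiation argument of Ein, K\"uchle, and Lazarsfeld \cite{EKL}.
The principle that a gap forces a fibration goes back to Nakamaye
\cite{Nakamaye} and Hwang and Keum \cite{HK}.
Section~\ref{section:minima} arranges this material in the form that we
need. The idea of studying a large finite group through Seshadri
constants on diagonal quotients $W^k/A$ appears in recent work on
indices of Calabi--Yau varieties \cite{OpenAI,UI}, although we use no
result from those papers. Our use of a Wronskian is borrowed from
Diophantine approximation.

\section{Scope of This Paper and Further Questions}
\label{section:questions}

We bound finite subgroups, and we do not claim that $\BiAut(f)$ is
itself finite. It contains $\langle f\rangle$ when $f$ is birational,
for example. We also make no attempt to compute $C_N$. The following
problems are left open.
\begin{itemize}
\item[(1)] Determine the best exponent in Theorem~\ref{theorem:main1}.
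For $N\ge2$ it lies between $\lfloor(N+1)^2/4\rfloor$ and $N^2$.
\item[(2)] Decide whether the bound in Corollary~\ref{corollary:PN}(a),
which uses the degree, can be lowered to $C_Nd^N$.
\item[(3)] Decide whether Theorem~\ref{theorem:main1}(b) holds on every
projective variety.
\item[(4)] Find the correct statement in positive characteristic.
\end{itemize}

\section{Invariant Fields and Neutral Pieces}
\label{section:pieces}

Divisors are $\QQ$-Cartier $\QQ$-divisors, and we identify a divisor
with its pullbacks to higher birational models. Pullback by dominant
rational maps is then compatible with composition. We write $D\le D'$ if
$D'-D$ is $\QQ$-linearly equivalent to an effective divisor on some
model. Whenever we take sections of $lD$, the integer $l$ is
sufficiently divisible.

We use two positivity results. The first is \emph{Siu's inequality}
\cite[Theorem 2.2.15]{Laz}: if $M$ and $P$ are nef on a projective
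variety of dimension $n$, and if $P^n>nM\cdot P^{n-1}$, then $P-M$ is
big. The second is the following form of a theorem of Campana and
P\u aun.

\begin{proposition}
\label{proposition:CP}
Let $V$ be a smooth projective variety, and let $P$ be a semi-ample
divisor such that $K_V+P$ is pseudo-effective. If a line bundle $M$ has
a non-zero map to $(\Omega_V^1)^{\otimes q}$, then $q(K_V+P)-M$ is
pseudo-effective.
\end{proposition}
\begin{proof}
Write $P\sim_\QQ\Delta$, where $\Delta$ has smooth support and
coefficients less than $1$, and let $\alpha$ be a movable curve class.
On an adapted cover, the orbifold cotangent bundle of $(V,\Delta)$
contains the pullback of $\Omega_V^1$, and its determinant is the
pullback of $K_V+\Delta$. By \cite[Theorem 1.3]{CP}, all of its
quotients have non-negative $\alpha$-degree. Hence
$\mu_{\alpha,\max}(\Omega_V^1)\le(K_V+P)\cdot\alpha$. Maximal slopes add
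under tensor products \cite[\S2.3]{CP}, so
$M\cdot\alpha\le q(K_V+P)\cdot\alpha$. The movable cone is dual to the
pseudo-effective cone \cite{BDPP}.
\end{proof}

Let $E\subsetneq F$ be a piece of $f$. Fix an algebraic closure $\Fbar$
of $F$, let $K\subset\Fbar$ be the algebraic closure of $E$, and extend
$\s$ to an automorphism of $\Fbar$. Then $\s(K)=K$. The field
$KF=K\otimes_EF$ is the function field of a smooth projective variety
$W$, which we take to be defined over $E$. The map $\s$ induces a
rational map from $W$ to its conjugate $W^\s$, which we again call $f$.
Conjugation identifies divisors, differential forms, and intersection
numbers on $W$ and $W^\s$, so we treat $f$ as a self-map of $W$. This is
a twisted rational map in the sense of \cite{AX}. For any big and nef
$H$ on $W$,
\[
  \l_1(F/E)=\lim_{n\to\infty}
  \bigl((f^n)^*H\cdot H^{\dim W-1}\bigr)^{1/n}.
\]

We recall the product formula of Dinh and Nguy\^en \cite{DN}, in the
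form given in \cite[\S1.1]{AX}. The ratios $\l_p/\l_{p-1}$ of a map
form a non-increasing sequence. If the map preserves a fibration, then
these ratios are those of the base together with the relative ones. In
particular,
\begin{equation}
  \label{eqn:relative}
  \l_1(F/E)\le\l_1(f).
\end{equation}

\begin{lemma}
\label{lemma:noneutral}
If $f$ is cohomologically hyperbolic, or if $f$ is primitive and
$\l_1(f)>1$, then $f$ has no neutral piece.
\end{lemma}
\begin{proof}
All the relative dynamical degrees of a neutral piece equal $1$, since
$1\le\l_p\le\l_1^p$. The product formula then gives
$\l_p(f)=\l_{p-1}(f)$ for some $p$, so $f$ is not cohomologically
hyperbolic. If $f$ is primitive, then every piece has $E=\CC$ and
$\CC(X)/F$ finite, so $\l_1(F/E)=\l_1(f)$.
\end{proof}

If $\tau\in\Gal(\Fbar/F)$, then $\tau'=\s^{-1}\tau\s$ also lies in
$\Gal(\Fbar/F)$. So if $\eta$ is an object fixed by $\s$, then
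$\tau\eta=\s\tau'\eta$. This proves:
\begin{equation}
  \label{eqn:conjugates}
  \parbox{.8\textwidth}{If $\eta$ is fixed by $\s$ and has finitely
  many Galois conjugates, then $\s$ permutes these conjugates.}
\end{equation}

\begin{lemma}
\label{lemma:neutral}
Let $E\subsetneq F$ be a piece. Each of the following implies that $f$
has a neutral piece.
\begin{itemize}
\item[(a)] There are an $E$-subspace $U\subset F$ with
$2\le\dim U<\infty$ and an element $\f\in F^*$ such that
$\s(U)\subseteq\f U$.
\item[(b)] $W$ has positive Kodaira dimension.
\item[(c)] There is a finite-dimensional $K$-subspace $U\subset\Fbar$
with $U\not\subseteq K$ and $\s(U)\subseteq U$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Ratios of elements of $U$ generate an invariant field
$F'\supsetneq E$. On the corresponding subvariety of projective space,
the hyperplane class satisfies $f^*H\le H$. So $\l_1(F'/E)=1$.

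(b) Apply (a) to a space of pluricanonical forms defined over $E$.

(c) Counting dimensions gives $\s(U)=U$. By \eqref{eqn:conjugates}, we
may enlarge $U$ so that it is Galois stable and contains $K$. Choose
$u\in U\setminus K$, let $e$ be its degree over $KF$, and let $U^e$ be
the span of the products of $e$ elements of $U$. Then $U^e\cap KF$
contains the coefficients of the minimal polynomial of $u$, so it is
strictly larger than $K$. By Galois descent it equals
$K\otimes_E(U^e\cap F)$. Now apply (a) to $U^e\cap F$.
\end{proof}

\section{Successive Minima at a Very General Point}
\label{section:minima}

Let $K$ be an uncountable algebraically closed field of characteristic
$0$. Let $D$ be an ample divisor on a normal projective $K$-variety $Z$
of dimension $n$. We fix a countable algebraically closed field
$K_1\subset K$ over which all of our data are defined. A point is
\emph{very general} if it lies on no proper $K_1$-subvariety. Any two
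very general points are conjugate under an automorphism of $K/K_1$.

For very general $z$ and for $t\ge0$, let $B_t(z)$ be the common zero
locus of all sections $s\in H^0(Z,lD)$, for all $l$, that satisfy
$\ord_z(s)>lt$. This closed set contains $z$, is defined over $K_1(z)$,
and increases with $t$.

\begin{definition}
The \emph{successive minima} $0<\e_1\le\dots\le\e_n$ of $(Z,D)$ are
\[
  \e_i=\inf\{t\ge0:\dim_zB_t(z)\ge i\}.
\]
These are the minima of \cite{AI} in reverse order. A number $t>0$ is a
\emph{gap} if no $\e_i$ lies in $[t,2t]$.
\end{definition}

Note that every non-zero section of $lD$ has order at most $l\e_n$ at
$z$. Note also that every interval $[t,4^nt]$ contains a gap, since the
$n+1$ intervals $[4^jt,2\cdot4^jt]$ with $0\le j\le n$ are disjoint.

\begin{lemma}[cf.\ \cite{EKL}]
\label{lemma:differentiate}
Let $z$ be very general.
\begin{itemize}
\item[(a)] The span in $\Sym(T_z^*Z)$ of the leading forms at $z$ of the
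sections of $lD$ is stable under partial differentiation.
\item[(b)] Let $\Gamma$ be a component of $B_t(z)$ through $z$. Then
$\ord_\Gamma(s)\ge\ord_z(s)-lt$ for all $s\in H^0(Z,lD)$.
\end{itemize}
\end{lemma}
\begin{proof}
The space of sections of order at least $j$ at $z$ has a basis defined
over $K_1(z)$, and it suffices to treat a member $s$ of this basis. The
variety $\Gamma$ is defined over a finite extension of $K_1(z)$. We
spread out over a $K_1$-variety $T$, \'etale over $Z$, whose function
field is that extension. This gives a family of sections $s(\tau,w)$ and
a subvariety $\Gamma_T\subset T\times Z$ containing the graph of
$T\to Z$.

A partial derivative $\partial s/\partial\tau_i$ is again a family of
sections of $lD$. In local coordinates,
$s=Q_\tau(w-\tau)+O(|w-\tau|^{j+1})$ with $Q_\tau$ homogeneous of degree
$j$. So $\partial s/\partial\tau_i$ has order at least $j-1$, and its
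term of degree $j-1$ is $-\partial_iQ_\tau$. This proves (a).

It follows that every $\tau$-derivative of $s$ of order less than $j-lt$
vanishes on $\Gamma_T$. Since $\Gamma_T$ dominates $Z$, the
$\tau$-directions span its normal space at a general point. Hence $s$
vanishes to order at least $j-lt$ along $\Gamma_T$, which gives (b).
\end{proof}

\begin{proposition}
\label{proposition:minima}
Let $z$ be very general.
\begin{itemize}
\item[(a)] A subvariety $V$ of dimension $i$ through $z$ satisfies
$D^i\cdot V\ge\e_1\cdots\e_i$. Further,
\[
  \e_1\cdots\e_n\le D^n\le n!\,\e_1\cdots\e_n.
\]
\item[(b)] Let $t>0$. For large $l$, the map from $H^0(Z,lD)$ to jets of
order $\lfloor lt\rfloor$ at $z$ has rank at least
$c_nl^n\prod_i\min(t,\e_i)$, where $c_n>0$ depends only on $n$.
\item[(c)] Let $t$ be a gap, and let $i$ be the number of minima below
$t$. Then $B_t(z)$ has a unique component $\Phi$ through $z$. These
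components are the very general fibers of a rational fibration
$\Fcal_t$, which depends only on $(Z,D,i)$. We have $\dim\Phi=i$ and
\[
  D^i\cdot\Phi\le2^nn!\,\e_1\cdots\e_i.
\]
\item[(d)] Let $\psi:Z\dto Z'$ be dominant, with $\psi^*D'\le cD$. Then
$\psi$ maps each component of $B_t(z)$ through $z$ into
$B_{ct}(\psi(z))$. In particular, if $t$ is a gap for $Z$ and $ct$ is a
gap for $Z'$, then $\psi$ maps fibers of $\Fcal_t$ into fibers of
$\Fcal'_{ct}$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $u_j<\e_j$. No $j$-dimensional subvariety through $z$ lies in
$B_{u_j}(z)$. So a $j$-cycle whose components pass through $z$ is cut
properly by an effective divisor that is $\QQ$-linearly equivalent to
$D$ and has multiplicity greater than $u_j$ at $z$. Cut $V$ in this way
for $j=i,\dots,1$, each time discarding the components that miss $z$.
This gives $D^i\cdot V\ge u_1\cdots u_i$, and hence the lower bounds.

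Now let $\e_i<u_i\le2\e_i$. The tangent cone of $B_{u_i}(z)$ has
dimension at least $i$, so there is a basis $v_1,\dots,v_n$ of $T_zZ$
with $v_i$ in that cone. Let $y_1,\dots,y_n$ be the dual basis. A
leading form of degree greater than $lu_i$ vanishes at $v_i$. By
Lemma~\ref{lemma:differentiate}(a), no leading form contains a monomial
whose $y_i$-degree exceeds $lu_i$, since we could differentiate away the
other variables.

Fix a monomial order, and let $\Sigma_l\subset\NN^n$ be the set of
leading exponents of the leading forms. Then
\[
  \#\Sigma_l=h^0(Z,lD)\quad\text{and}\quad
  \Sigma_l\subset\prod_i[0,lu_i].
\]
Letting $l\to\infty$ and $u_i\to\e_i$ gives the upper bound for $D^n$.

(b) The rank is the number of $\alpha\in\Sigma_l$ with $|\alpha|\le lt$.
By Lemma~\ref{lemma:differentiate}(a), the set $\Sigma_l$ is closed
under decreasing a coordinate. So its density in the box
$\prod[0,l\min(t/n,u_i)]$ is at least its density in $\prod[0,lu_i]$.
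By (a), the latter is at least $1/(2^nn!)-o(1)$.

(c) Both $B_t(z)$ and $B_{2t}(z)$ have dimension $i$ at $z$. Let $\Phi$
be an $i$-dimensional component of $B_t(z)$ through $z$. It is also a
component of $B_{2t}(z)$. Let $y\in\Phi$ be generic over the algebraic
closure of $K_1(z)$. Then $y$ is very general in $Z$, and it lies on no
other component of $B_{2t}(z)$.

By Lemma~\ref{lemma:differentiate}(b), a section of order greater than
$2lt$ at $z$ has order greater than $lt$ at $y$. Thus
$B_t(y)\subseteq B_{2t}(z)$. Since $B_t(y)$ has dimension $i$ at $y$,
its only component through $y$ is $\Phi$. By conjugacy, uniqueness holds
at every very general point. Hence the Chow point of $\Phi$ is a
rational function of $z$, and $\Phi$ is the fiber of this function.
Independence of $t$ follows because $B_t(z)$ increases with $t$.

For the degree bound, cut $Z$ as in (a) for $j=n,\dots,i+1$, now keeping
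only the components that contain $\Phi$. By
Lemma~\ref{lemma:differentiate}(b), the $j$th divisor has multiplicity
at least $u_j-t$ along $\Phi$. Letting $u_j\to\e_j$, we obtain
\[
  D^n\ge(D^i\cdot\Phi)\prod_{j>i}(\e_j-t)
  \ge2^{-n}(D^i\cdot\Phi)\prod_{j>i}\e_j.
\]
Now use (a).

(d) Fix an effective divisor equivalent to $cD-\psi^*D'$. It misses $z$.
Let $s'$ be a section of $lD'$ of order greater than $lct$ at $\psi(z)$.
Multiply a power of $\psi^*s'$ by an equation for the corresponding
multiple of the fixed divisor. The product vanishes on $B_t(z)$, so
$\psi^*s'$ vanishes on the components through $z$.
\end{proof}

\section{Varieties with a Large Abelian Automorphism Group}
\label{section:wronskian}

There is no dynamics in this section. Let $W$ be a smooth projective
$K$-variety of dimension $N$, and let $A$ be a finite abelian group
acting faithfully on $W$. Let $D$ be an ample divisor on $Y=W/A$, and
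let $P$ be its pullback to $W$. We write
\[
  s_1\le\dots\le s_N\quad\text{and}\quad r_1\le\dots\le r_N
\]
for the minima of $(W,P)$ and of $(Y,D)$, respectively. Constants
implied by $\ll$ depend only on $N$.

\begin{definition}
The polarization $P$ is \emph{admissible} if
\[
  K_W+P\text{ is big},\qquad K_W\cdot P^{N-1}\le2P^N,\qquad s_1\le4N.
\]
\end{definition}

We assume that $P$ is admissible. For $k\in\{2,3\}$, put $n=kN$ and
\[
  Z_k=W^k/A,\qquad D_k=\sum_{j=1}^kp_j^*D,
\]
where $A$ acts diagonally and the $p_j:Z_k\to Y$ are the projections.
The divisor $D_k$ is ample. Let $P_k$ be its pullback to $W^k$, and let
\[
  V_l=H^0(Z_k,lD_k)=H^0(W^k,lP_k)^A.
\]
For $g\in A^k$, let $\Delta_g\subset W^k$ be the translate by $g$ of the
small diagonal.

\begin{lemma}
\label{lemma:diagonal}
Let $l$ be large, and let $1\le b\le(2n+1)l$. The sections in $V_l$ that
vanish to order at least $b$ along $\Delta_g$ form a subspace of
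codimension $\ll b^{(k-1)N}l^ND^N$.
\end{lemma}
\begin{proof}
Since $A$ is abelian, $A^k$ preserves $V_l$, so we may take $g=1$. Put
$\Ecal_j=\Sym^j\bigl((\Omega_W^1)^{\oplus(k-1)}\bigr)$. The codimension
is at most
\[
  \sum_{j<b}\dim H^0\bigl(W,\Ecal_j(klP)\bigr)^A.
\]
Fix $l_0$ such that every character of $A$ occurs in $H^0(W,l_0P)$.
Multiplication by eigensections gives
\[
  \#A\cdot\dim H^0\bigl(W,\Ecal_j(klP)\bigr)^A
  \le h^0\bigl(W,\Ecal_j((kl+l_0)P)\bigr).
\]

Proposition~\ref{proposition:CP}, applied to determinants of subsheaves,
shows that the maximal slope of $\Omega_W^1$ with respect to $P^{N-1}$
is at most $(K_W+P)\cdot P^{N-1}\le3P^N$. Fix a large $e$ and a general
flag of complete intersections of members of $|eP|$, ending in a curve
$C$. By the restriction theorem \cite{MR}, we have
$\mu_{\max}(\Omega_W^1|_C)\le3P\cdot C$. Hence
$\mu_{\max}(\Ecal_j|_C)\le3jP\cdot C$.

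A bundle on $C$ has no sections if $\mu_{\max}<0$, and otherwise it has
at most $\rank\cdot(\mu_{\max}+1)$ independent sections. Put
$w=kl+l_0+3b$. Filtering by orders of vanishing along the flag gives
\begin{align*}
  h^0\bigl(W,\Ecal_j((kl+l_0)P)\bigr)
  &\le\sum_{\alpha\in\NN^{N-1}}
     h^0\bigl(C,\Ecal_j((kl+l_0-e|\alpha|)P)\bigr)\\
  &\le(\rank\Ecal_j)\,(w/e+1)^{N-1}(we^{N-1}P^N+1)\\
  &\ll(\rank\Ecal_j)\,l^NP^N.
\end{align*}
Finally, $\sum_{j<b}\rank\Ecal_j\le b^{(k-1)N}$ and $P^N=\#A\cdot D^N$.
\end{proof}

The next lemma is a zero estimate for tensors along an orbit.

\begin{lemma}
\label{lemma:zero}
Let $x\in W$ be very general, and let $0\le q\le\ell$. Suppose that a
non-zero section of $(\Omega^1_{W^k})^{\otimes q}(\ell P_k)$ vanishes to
order at least $h$ at every point of $S=(Ax)^k$. Then
\[
  h-(n-1)q\le36N\ell\,r_N.
\]
\end{lemma}
\begin{proof}
Blow up $S$, and let $\Theta$ be the exceptional divisor. On the blowup,
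the section gives a non-zero map from $\Ocal(h\Theta-\ell P_k)$ to the
$q$th tensor power of the cotangent bundle. By
Proposition~\ref{proposition:CP}, the divisor
\[
  G-\bigl(h-(n-1)q\bigr)\Theta,\qquad\text{where }
  G=q(K_{W^k}+P_k)+\ell P_k,
\]
is pseudo-effective. The divisor $G$ is big, and
$G\cdot P_k^{n-1}\le4\ell P_k^n$.

Let $c$ be rational with $0<c<h-(n-1)q$. Then $G-c\Theta$ is big, so
some multiple $eG$ has a non-zero section of order at least $ec$ along
$S$. The divisor $G$ is a sum of pullbacks of one divisor on $W$, and
every point of $Ax$ is very general. So $S$ misses the base locus of
$|eG|$. Resolve the base locus away from $S$, and let $M$ be the free
part. Then $M\cdot P_k^{n-1}\le4e\ell P_k^n$, so Siu's inequality gives
$M\le ec'P_k$ for every rational $c'>4n\ell$.

Thus $c'P_k$ is equivalent to an effective divisor with multiplicity at
least $c$ along $S$. Average this divisor over $A^k$ and descend to
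$Y^k$. We obtain a non-zero element of $H^0(Y,lc'D)^{\otimes k}$, for
some $l$, whose order at $(y,\dots,y)$ is at least $lc$. Here $y\in Y$
is the image of $x$. By taking a basis of $H^0(Y,lc'D)$ with independent
leading forms at $y$, we see that this order is at most $klc'r_N$. Hence
$c\le4nk\ell r_N\le36N\ell r_N$.
\end{proof}

\begin{proposition}
\label{proposition:wronskian}
Let $\e_1,\dots,\e_n$ be the minima of $(Z_k,D_k)$. If
$36Nr_N<t\le1$, then
\[
  \prod_{i=1}^n\min(t,\e_i)\ll t^{(k-1)N}D^N.
\]
\end{proposition}
\begin{proof}
Take $l$ large, and put $a=\lfloor lt\rfloor$ and $b=(2n+1)a$. Let $J$
be the bundle of $a$-jets of $lP_k$ on $W^k$, and let $R$ be the generic
rank of $V_l\otimes\Ocal\to J$. Let $R_0$ be the codimension in
Lemma~\ref{lemma:diagonal}, which does not depend on $g$. By that lemma
and Proposition~\ref{proposition:minima}(b), it suffices to prove that
$R<2R_0$. Suppose instead that $R\ge2R_0$.

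Choose an $R$-dimensional subspace $V'\subseteq V_l$ whose jets are
generically independent. The wedge product of the jets of a basis of
$V'$ is a non-zero section $w$ of $\bigwedge^RJ$. Up to a scalar, $w$
does not depend on the basis.

For each $g\in A^k$, we can choose a basis in which at least $R/2$
members vanish to order at least $b$ along $\Delta_g$. Their jets vanish
to order at least $b-a=2na$. Hence $w$ vanishes to order at least $Rna$
along every $\Delta_g$, and so at every point of $(Ax)^k$.

The bundle $J$ is filtered by subbundles with quotients
$\Sym^j(\Omega^1_{W^k})(lP_k)$ for $j\le a$. So $\bigwedge^RJ$ is
filtered by subbundles, and each quotient is a direct summand of
$(\Omega^1_{W^k})^{\otimes q}(RlP_k)$ for some $q\le Ra$. Take the
smallest step of this filtration that contains $w$. The image of $w$ in
the corresponding quotient is non-zero, and it vanishes at least as much
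as $w$ does. Lemma~\ref{lemma:zero} gives
\[
  Ra\le Rna-(n-1)q\le36NRl\,r_N.
\]
For large $l$, this contradicts $t>36Nr_N$.
\end{proof}

\begin{proposition}
\label{proposition:fibers}
There is a constant $c_1\ge1$, depending only on $N$, with the following
property. Every $t$ with $c_1r_N\le t\le s_1/c_1$ is a gap for $Z_2$ and
for $Z_3$. The fibers of $\Fcal_t$ have dimension $N$, and each $p_j$
maps them onto $Y$.
\end{proposition}
\begin{proof}
First let $t$ be a gap for $Z_k$ with $c_0r_N\le t\le s_1/c_0$, where
$c_0\ge37N$ will be chosen below. Admissibility gives $t\le1$. Let
$\Phi$ be a very general fiber of $\Fcal_t$, and put
\[
  i=\dim\Phi,\qquad v=\dim p_j(\Phi),\qquad u=i-v.
\]
Propositions~\ref{proposition:minima} and~\ref{proposition:wronskian}
give
\[
  D_k^i\cdot\Phi\ll\e_1\cdots\e_i
  =t^{i-n}\prod_{h=1}^n\min(t,\e_h)
  \ll t^{i-N}r_1\cdots r_N.
\]

A general fiber of $p_j$ is a copy of $(W^{k-1},P_{k-1})$. Its first
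minimum is at least $s_1$, by Proposition~\ref{proposition:minima}(d)
applied to the projections to $W$. We apply
Proposition~\ref{proposition:minima}(a) to $p_j(\Phi)$ and to a very
general fiber of $\Phi\to p_j(\Phi)$. This gives
\[
  D_k^i\cdot\Phi\ge(p_j^*D)^v\cdot D_k^u\cdot\Phi
  \ge r_1\cdots r_v\,s_1^u.
\]
Comparing the two estimates, we find that
\[
  (s_1/t)^u\,(t/r_N)^{N-v}\ll1.
\]
Both ratios are at least $c_0$. If $c_0$ is large in terms of $N$, it
follows that $u=0$ and $v=N$.

Now put $c_1=4^{3N}c_0$, and let $c_1r_N\le t\le s_1/c_1$. There are
gaps $t'\in[c_0r_N,c_1r_N]$ and $t''\in[s_1/c_1,s_1/c_0]$. The first
part of the proof applies to both. Hence $\e_N<t'\le t$ and
$\e_{N+1}>2t''\ge2t$, so $t$ is a gap, and the first part applies to $t$
as well.
\end{proof}

\begin{corollary}
\label{corollary:forms}
Suppose that $s_1\ge c_1^2r_N$. Pull the fibration of $Z_2$ in
Proposition~\ref{proposition:fibers} back to $W\times W$, and call the
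components of its general fibers \emph{leaves}. Let $\Mcal$ be the
$K$-vector space of rational $1$-forms $\omega$ on $W$ such that
$p_1^*\omega-p_2^*\omega$ vanishes on the leaves. Then $\dim_K\Mcal=N$,
and $\Mcal$ spans $\Omega^1_{K(W)/K}$ over $K(W)$. Every form in $\Mcal$
is $A$-invariant.
\end{corollary}
\begin{proof}
The leaves have dimension $N$ and dominate both factors. So at a general
point $(x,y)$, the tangent space to the leaf is the graph of an
isomorphism $\theta(x,y):T_xW\to T_yW$. Similarly, the tangent spaces to
the leaves in $W^3$ project isomorphically to each factor. By
Proposition~\ref{proposition:minima}(d) with $c=1$, each projection
$W^3\to W^2$ sends leaves into leaves. Hence
\[
  \theta(y,z)\circ\theta(x,y)=\theta(x,z).
\]
Fix a general point $z_0$ and a basis $\xi_1^*,\dots,\xi_N^*$ of
$T_{z_0}^*W$. The forms $\omega_i(x)=\xi_i^*\circ\theta(x,z_0)$ lie in
$\Mcal$ and form a basis of $\Omega^1_{K(W)/K}$. If
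$\sum c_i\omega_i\in\Mcal$, then $c_i(x)=c_i(y)$ for general $(x,y)$, so
the $c_i$ are constant.

For $g\in A$, the map $(g,1)$ acts on $Z_2$ and preserves $D_2$, so it
permutes the leaves. Thus on each leaf we have
$p_1^*g^*\omega=p_2^*\omega=p_1^*\omega$, which gives
$g^*\omega=\omega$.
\end{proof}

\section{Choosing a Polarization}
\label{section:polarization}

In this section and the next two we make the following assumptions.
\begin{itemize}
\item[(H1)] $f$ has no neutral piece, and $E\subsetneq F$ is a piece of
$f$.
\item[(H2)] $A$ is a finite abelian group of $E$-automorphisms of $F$,
and $\s(F^A)\subseteq F^A$.
\item[(H3)] If $E\subsetneq F'\subseteq F$ and $F'$ is stable under $\s$
and $A$, then $F/F'$ is finite.
\end{itemize}
We keep the notation $K$ and $W$ from Section~\ref{section:pieces}. In
these three sections $N$ denotes $\dim W$, and $\l=\l_1(f)$.

By (H2) and Galois theory, for each $g\in A$ there is a $g'\in A$ with
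$g\s=\s g'$. So $f$ descends to $Y=W/A$, and $f\times f$ descends to
$Z_2$. By (H3) and Galois descent, $W$ has no rational fibration with
base and fibers of positive dimension that is preserved by $f$, by $A$,
and by $\Gal(K/E)$.

\begin{proposition}
\label{proposition:polarization}
We can choose the model $W$ so that $A$ acts regularly and there is an
admissible polarization $P$, defined over $E$, satisfying
\[
  f^*P\le\Lambda P\quad\text{for an integer }1\le\Lambda\le6\l.
\]
\end{proposition}
\begin{proof}
All models and divisors in this proof are taken to be defined over $E$
and $A$-equivariant. Let $H$ be ample, and put
$\rho=\lfloor\l\rfloor+1$. By \eqref{eqn:relative} and Siu's inequality,
$(f^m)^*H\le\rho^mH$ for some $m\ge1$. The divisor
\[
  L=\sum_{j=0}^{m-1}\rho^{-j}(f^j)^*H
\]
is big and semi-ample on some smooth model $W$, and it satisfies
\[
  f^*L=\rho\bigl(L-H+\rho^{-m}(f^m)^*H\bigr)\le\rho L.
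\]

Let $a\ge0$ be minimal such that $K_W+aL$ is pseudo-effective. If $a>0$,
choose a rational $t$ with $2a<t<3a$. If $a=0$, then $K_W$ is not big,
by Lemma~\ref{lemma:neutral}(b), so we can choose a rational $t>0$ with
$\vol(K_W+tL)<1$. In both cases $K_W+tL/2$ is big.

Since $L$ is semi-ample, $K_W+tL$ has a log canonical model
\cite[Theorem 1.2]{BCHM}. After replacing $W$ by a higher smooth model,
we can write
\[
  K_W+tL\sim_\QQ P_0+R_0.
\]
Here $P_0$ is the pullback of the ample class on the log canonical
model, and $R_0$ is effective and exceptional over that model. The
corresponding multiple of $R_0$ is fixed in every system $|l(K_W+tL)|$.
So a semi-ample divisor $M$ with $M\le c(K_W+tL)$ satisfies $M\le cP_0$.
The same holds on every higher smooth model. We draw three conclusions.

First, $tL/2\le K_W+tL$, so $tL/2\le P_0$. Hence $K_W+P_0$ is big.

Second, $R_0\cdot P_0^{N-1}=0$ and $L$ is nef, so
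$K_W\cdot P_0^{N-1}\le P_0^N$.

Third, let $W'$ be a smooth model on which $f$ is a morphism to $W^\s$.
The ramification formula gives $f^*K_W\le K_{W'}$, so
\[
  f^*P_0\le K_{W'}+\rho tL\le2\rho(K_{W'}+tL).
\]
The last step holds because the difference is
$(2\rho-1)(K_{W'}+tL/2)+tL/2$, which is big. Therefore
$f^*P_0\le2\rho P_0$.

Put $P=P_0+\delta H'$, where $H'$ is ample on $W$ and $\delta>0$ is
small and rational. Since $P_0$ is big, we have $f^*P\le3\rho P$, and we
take $\Lambda=3\rho$. The first two conditions for admissibility also
hold. It remains to bound $s_1$.

If $a=0$, then $s_1^N\le P^N<1$. If $a>0$, then
$K_W+P_0/2\le\frac32(K_W+tL/3)$ is not pseudo-effective, and for small
$\delta$ neither is $K_W+P/2$. By \cite{BDPP}, there is a covering
family of curves $C$ with $-K_W\cdot C>P\cdot C/2$. By the
Miyaoka--Mori theorem \cite{MM}, every point of such a curve lies on a
rational curve of $P$-degree at most
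\[
  2N\,\frac{P\cdot C}{-K_W\cdot C}<4N.
\]
So $s_1\le4N$ by Proposition~\ref{proposition:minima}(a).
\end{proof}

\begin{proposition}
\label{proposition:large}
There is a constant $c_2$, depending only on $N$, such that if
$\#A>c_2\l^{N^2}$, then Corollary~\ref{corollary:forms} applies and
$\s(\Mcal)=\Mcal$.
\end{proposition}
\begin{proof}
The invariant divisor $P$ descends to an ample divisor $D$ on $Y$.
Taking norms gives $f^*D\le\Lambda D$, and hence
$(f\times f)^*D_2\le\Lambda D_2$.

Suppose that $s_{i+1}>2\Lambda s_i$ for some $i$. For $t$ slightly
larger than $s_i$, both $t$ and $\Lambda t$ are gaps, and they define
the same fibration of $W$. This fibration is preserved by $f$, by
Proposition~\ref{proposition:minima}(d). It is preserved by $A$ and by
$\Gal(K/E)$ because it is canonically attached to $(W,P)$. This
contradicts (H3).

So $s_{i+1}\le2\Lambda s_i$ for all $i$. The same argument applies to
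$Y$, since a fibration of $Y$ pulls back to $W$, and it gives
$r_{i+1}\le2\Lambda r_i$. Proposition~\ref{proposition:minima}(a) now
yields
\[
  \#A=\frac{P^N}{D^N}\le N!\prod_{i=1}^N\frac{s_i}{r_i}
  \le N!\,(2\Lambda)^{N(N-1)}\Bigl(\frac{s_1}{r_N}\Bigr)^N.
\]
For a suitable $c_2$, it follows that $s_1>c_1^2\Lambda r_N$.

Thus Proposition~\ref{proposition:fibers} applies to both $t=c_1r_N$ and
$\Lambda t$, and these two gaps define the same fibration of $Z_2$. By
Proposition~\ref{proposition:minima}(d), the map $f\times f$ sends
leaves into leaves. So $\s(\Mcal)\subseteq\Mcal$, and equality follows
by counting dimensions.
\end{proof}

\section{Pieces with Trivial Albanese Variety}
\label{section:torus}

\begin{proposition}
\label{proposition:torus}
Assume \textup{(H1)--(H3)}. Suppose that $H^0(W,\Omega_W^1)=0$ and
$\#A>c_2\l^{N^2}$.
\begin{itemize}
\item[(a)] $W$ is birational over $K$ to a torus $T$, on which $f$ is an
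isogeny followed by a translation.
\item[(b)] The endomorphism $\s$ of the character group of $T$ does not
have $1$ as an eigenvalue.
\item[(c)] If $A$ commutes with $\s$, then $\#A\le(1+\l)^N$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\omega_1,\dots,\omega_N$ be a basis of the space $\Mcal$ given by
Proposition~\ref{proposition:large}.

\par\medskip\noindent\textbf{Step 1: The forms in $\Mcal$ are closed.}
Write $d\omega_i=\sum_{j<h}c_{ijh}\,\omega_j\wedge\omega_h$. Restricting
to the leaves gives $c_{ijh}(x)=c_{ijh}(y)$, so the $c_{ijh}$ are
constant. The dual vector fields $\xi_1,\dots,\xi_N$ therefore span a
Lie algebra $\Lie$ over $K$. We must show that $\Lie$ is abelian.

The algebra $\Lie$ acts on $\Fbar$ by derivations, with field of
constants $K$, and conjugation by $\s$ preserves $\Lie$. Consider the
$K$-linear maps $\alpha:\Lie\to\Fbar$ that satisfy
\begin{equation}
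  \label{eqn:adjoint}
  \xi\bigl(\alpha(\eta)\bigr)=\alpha\bigl([\xi,\eta]\bigr)
  \quad\text{for all $\xi,\eta\in\Lie$.}
\end{equation}
This is a linear differential system in $N$ unknowns, so its solutions
form a $K$-vector space of dimension at most $N$. Their values span a
finite-dimensional space $U\subset\Fbar$. If $\alpha$ is a solution,
then so is $\eta\mapsto\s\bigl(\alpha(\s^{-1}\eta\s)\bigr)$. Thus
$\s(U)\subseteq U$, and Lemma~\ref{lemma:neutral}(c) gives
$U\subseteq K$. So every solution vanishes on $[\Lie,\Lie]$.

We now construct $N$ independent solutions. Let $q_1,\dots,q_N$ be
algebraically independent rational functions on $W\times W$ that are
constant on the leaves. Write $\xi^{(1)}$ and $\xi^{(2)}$ for $\xi$
acting on the first and second factors. The forms
$p_1^*\omega_i-p_2^*\omega_i$ span the conormal spaces of the leaves, so
\[
  dq_j=\sum_i(\xi_i^{(1)}q_j)\,(p_1^*\omega_i-p_2^*\omega_i).
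\]
In particular, the matrix $(\xi_i^{(1)}q_j)$ is invertible. The field
$\xi^{(1)}+\xi^{(2)}$ is tangent to the leaves, so it kills $q_j$, and
\[
  (\xi^{(1)}+\xi^{(2)})(\eta^{(1)}q_j)=[\xi,\eta]^{(1)}q_j.
\]
Restrict to a general leaf. Its function field is a finite extension of
$K(W)$ via $p_1$, and we embed it in $\Fbar$. The maps
$\eta\mapsto\eta^{(1)}q_j$ then solve \eqref{eqn:adjoint} and have no
common kernel. Hence $[\Lie,\Lie]=0$.

\par\medskip\noindent\textbf{Step 2: The forms in $\Mcal$ are
logarithmic.}
Since $W$ has irregularity $0$, the first de Rham cohomology group of an
affine open subset is spanned by logarithmic differentials of units. So
every $\omega\in\Mcal$ can be written as
\[
  \omega=d\f_0+\sum_{j\ge1}c_j\dlog\f_j,
\]
with $\f_j\in K(W)$ and with the $c_j\in K$ linearly independent over
$\QQ$. On a smooth projective model of a general leaf we have
\[
  d\bigl(\f_0(x)-\f_0(y)\bigr)
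  +\sum_{j\ge1}c_j\dlog\bigl(\f_j(x)/\f_j(y)\bigr)=0.
\]
Taking residues shows that each $\f_j(x)/\f_j(y)$ has no zeros or poles,
so it is constant on the leaf. Hence each $\dlog\f_j$ lies in $\Mcal$,
and so does $d\f_0$. The space $\{\f\in K(W):d\f\in\Mcal\}$ is
finite-dimensional and $\s$-stable, so it equals $K$ by
Lemma~\ref{lemma:neutral}(c). Thus $d\f_0=0$.

Define
\[
  \tilde\Gamma=\{\f\in K(W)^*:\dlog\f\in\Mcal\},\qquad
  \Gamma=\tilde\Gamma/K^*.
\]
The group $\Gamma$ embeds in the divisor group of $W$, so it is free.
Taking residues shows that $\dlog$ sends a basis of $\Gamma$ to a
$K$-independent set, and we have just seen that this set spans $\Mcal$.
So $\Gamma\cong\ZZ^N$. The $K$-span of $\tilde\Gamma$ is the coordinate
ring of a torus $T$ with character group $\Gamma$, and $W\dto T$ is
dominant and generically finite. Since
$\s(\tilde\Gamma)\subseteq\tilde\Gamma$, the map $f$ descends to an
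isogeny of $T$ followed by a translation.

\par\medskip\noindent\textbf{Step 3: The map $W\dto T$ is birational.}
Let $d=[\Gamma:\s\Gamma]=[K(T):\s K(T)]$. Comparing degrees over
$\s K(T)$ gives $[K(W):\s K(W)]=d$. Since $\s(\Mcal)=\Mcal$, we have
$\tilde\Gamma\cap\s K(W)=\s\tilde\Gamma$. So by Kummer theory,
$\tilde\Gamma$ generates an extension of $\s K(W)$ of degree $d$. It
follows that
\[
  K(W)=\s K(W)\otimes_{\s K(T)}K(T).
\]
In other words, the normalization of $T$ in $K(W)$ is the pullback of
its own conjugate by the \'etale map $T\to T^\s$.

Let $\beta$ be a Laurent polynomial defining the reduced branch divisor
of this cover. Then $\s(\beta)$ is a unit times $\beta$. So if
$S\subset\Gamma$ is the support of $\beta$, then $\s$ preserves the
finite set of differences $S-S$. The monomials with exponents in $S-S$
span a finite-dimensional $\s$-stable space, so
Lemma~\ref{lemma:neutral}(c) shows that $\beta$ is a unit.

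By purity of the branch locus, the cover is \'etale. Hence it is
generated by roots of elements of $\tilde\Gamma$. Any such root in
$K(W)$ already lies in $\tilde\Gamma$, so $K(W)=K(T)$. This proves (a).

\par\medskip\noindent\textbf{Step 4: The determinant.}
If $\s$ fixed the non-zero class in $\Gamma$ of some $\f$, then $K\f$
would contradict Lemma~\ref{lemma:neutral}(c). This proves (b).

Fix a very ample $H$ on $W$. The $H$-degree of the polar divisor defines
a norm on $\Gamma\otimes\RR$. If $\f$ is a ratio of sections of $cH$,
then the norm of $\s^n\f$ is at most $c\,(f^n)^*H\cdot H^{N-1}$. By
\eqref{eqn:relative}, every eigenvalue of $\s$ on $\Gamma$ has absolute
value at most $\l$.

The forms in $\Mcal$ are $A$-invariant. So for $g\in A$, the rule
$\f\mapsto g(\f)/\f$ defines a character of $\Gamma$ with values in the
roots of unity. This character determines $g$, because $K(W)=K(T)$. The
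map $\s$ fixes the roots of unity, so if $g$ commutes with $\s$, then
the character is trivial on $(\s-1)\Gamma$. Therefore
\[
  \#A\le\bigl|\det(\s-1\mid\Gamma)\bigr|\le(1+\l)^N.\qedhere
\]
\end{proof}

\section{Pieces with Non-trivial Albanese Variety}
\label{section:abelian}

We first show that the abelian varieties that occur do not vary.

\begin{lemma}
\label{lemma:isotrivial}
Assume \textup{(H1)}. Let $\Acal$ be an abelian variety over $E$ that is
$E$-isogenous to $\Acal^\s$. Then $\Acal_K$ is the base change of an
abelian variety over $\CC$.
\end{lemma}
\begin{proof}
We may assume that $E\ne\CC$. By Zarhin's trick,
$\Bcal=(\Acal\times\Acal^\vee)^4$ has a principal polarization over $E$.
There is an $E$-isogeny $\Bcal\to\Bcal^\s$. Let $\omega$ be the
one-dimensional $E$-space of invariant forms of top degree on $\Bcal$.
The isogeny induces an injective $\s$-semilinear map
$\omega^{\otimes w}\to\omega^{\otimes w}$ for each $w\ge1$.

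Let $U_w\subset\omega^{\otimes w}$ consist of the elements that are
integral at every divisorial valuation of $E/\CC$. Integrality is
measured on the N\'eron model after a finite extension over which
$\Bcal$ has semistable reduction. After trivializing $\omega$, the
elements of $U_w$ have bounded poles on a fixed projective model of $E$,
so $\dim_\CC U_w<\infty$.

Divisorial valuations restrict along $\s$ to divisorial valuations, and
isogenies extend to N\'eron models. So the semilinear map preserves
$U_w$. Lemma~\ref{lemma:neutral}(a), applied to the piece
$\CC\subsetneq E$, gives $\dim U_w\le1$.

Siegel modular forms of weight $w$ extend to sections of the $w$th power
of the Hodge bundle on a toroidal compactification. For suitable $w$,
they embed the coarse moduli space in projective space
\cite[Chapter V]{FC}. Their values at $\Bcal$ thus lie in $U_w$, so the
moduli point of $\Bcal$ is defined over $\CC$. Hence $\Bcal_K$ is the
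base change of a complex abelian variety, and so are all of its abelian
subvarieties.
\end{proof}

\begin{proposition}
\label{proposition:abelian}
Assume \textup{(H1)--(H3)}, and suppose that $H^0(W,\Omega_W^1)\ne0$.
\begin{itemize}
\item[(a)] $W$ is birational over $K$ to $(\Acal_0)_K$ for a complex
abelian variety $\Acal_0$. On this model, $f$ is the composition of the
action of $\s$ on coefficients, an isogeny $M\in\End(\Acal_0)$, and a
translation.
\item[(b)] $M-1$ is an isogeny.
\item[(c)] If $A$ commutes with $\s$, then $\#A\ll\l^N$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The Albanese map of $W$ is compatible with $f$, with $A$, and with
$\Gal(K/E)$. By (H3), it is generically finite onto its image. So the
Kodaira dimension of $W$ is non-negative, and by
Lemma~\ref{lemma:neutral}(b) it is $0$. By Kawamata's theorem
\cite[Theorem 1]{Kawamata}, the Albanese map is then surjective with
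connected fibers, so it is birational. We may therefore take $W$ to be a
torsor under an abelian variety $\Acal$ over $E$.

The map $f$ induces an $E$-isogeny $\Acal\to\Acal^\s$. Now apply
Lemma~\ref{lemma:isotrivial}, together with the fact that
$\End((\Acal_0)_K)=\End(\Acal_0)$.

(b) Suppose not. Pull back an ample class from
$\Acal_0/(M-1)\Acal_0$. This gives a non-zero nef class $\eta$ in the
N\'eron--Severi group of $W_K$ with $f^*\eta=\eta$. By
\eqref{eqn:conjugates}, the sum $\eta'$ of its Galois conjugates also
satisfies $f^*\eta'=\eta'$.

The class $\eta'$ is the pullback of an ample class from a unique
quotient of $W$ by an abelian subvariety. This quotient has positive
dimension and is defined over $E$. The map $f$ descends to it and
preserves an ample class there. So the quotient gives a neutral piece,
contrary to (H1).

(c) Let $A_0\subseteq A$ be the subgroup of translations. The quotient
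$A/A_0$ embeds in $\GL_{2N}(\ZZ)$, so its order is bounded in terms of
$N$ by Minkowski's theorem. Torsion points of $\Acal_0$ are defined over
$\CC$, so the translations in $A_0$ commute with the action of $\s$ on
coefficients. Hence $A_0\subseteq\ker(M-1)$.

The number $(M^n)^*H\cdot H^{N-1}$ is comparable to the square of the
norm of $M^n$ on the tangent space of $\Acal_0$. By
\eqref{eqn:relative}, the eigenvalues $\mu_1,\dots,\mu_N$ of $M$ on that
space satisfy $|\mu_i|^2\le\l$. Therefore
\[
  \#A_0\le\prod_{i=1}^N|\mu_i-1|^2\le(4\l)^N.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theorem:main1} and \ref{theorem:main2}
and of Corollary \ref{corollary:PN}}
\label{section:endproof}

We again write $N=\dim X$.

\begin{proof}[Proof of Theorem \ref{theorem:main1}]
(a) Put $E_0=\CC$. Given a closed invariant field $E_i\ne\CC(X)$, let
$G_i\subseteq G$ be the subgroup that fixes $E_i$ pointwise. Among the
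closed invariant fields that are $G_i$-stable and strictly contain
$E_i$, choose one of least transcendence degree, and call it $E_{i+1}$.
The process ends with $\CC(X)$.

The group $G_i/G_{i+1}$ acts faithfully on $E_{i+1}$ over $E_i$ and
commutes with $\s$. Conditions (H1) and (H2) hold for this group and the
piece $E_i\subsetneq E_{i+1}$. So does (H3), because the algebraic
closure in $\CC(X)$ of a stable field is again stable. Let $N_i$ be the
transcendence degree of the piece.
Propositions~\ref{proposition:torus} and~\ref{proposition:abelian} give
\[
  \#(G_i/G_{i+1})\ll\l_1(f)^{N_i^2}.
\]
Since $\sum N_i=N$, we have $\sum N_i^2\le N^2$. Multiplying these
estimates proves (a).

(b) By the theorem of Prokhorov and Shramov \cite[Theorem 1.8]{PS},
which is unconditional by Birkar's work \cite{Birkar}, the group $G$ has
an abelian subgroup whose index is bounded in terms of $N$. Apply (a) to
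that subgroup and enlarge $C_N$.

(c) Let $a=\lfloor C_N\l_1(f)^{N^2}\rfloor$. Let $S$ be a Sylow subgroup
of $G$, and let $B$ be a maximal abelian normal subgroup of $S$. Then
$B$ is its own centralizer in $S$, so $S/B$ permutes $B\setminus\{1\}$
faithfully. Hence $\#S$ divides $(\#B)!$. By (a), this divides $a!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main2}]
Assume (a), with $C_N\ge c_2$. Conditions (H1)--(H3) hold for $E=\CC$
and $F=\CC(X)$, by Lemma~\ref{lemma:noneutral} and primitivity. By
Propositions~\ref{proposition:torus} and~\ref{proposition:abelian}, the
map $f$ is birationally conjugate to a map $x\mapsto Mx+\tau$ on a torus
or an abelian variety, where $M-1$ is an isogeny. Such a map has a fixed
point. Moving the origin to that point gives (b).

Conversely, a group endomorphism descends to the quotient by the
$n$-torsion subgroup for every $n$.
\end{proof}

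\begin{proof}[Proof of Corollary \ref{corollary:PN}]
Part (a) follows from Theorem~\ref{theorem:main1}(b) and
$\l_1(f)\le d$. For its last assertion, a surface map with
$\l_1\ne\l_2$ is cohomologically hyperbolic. In (b), the conjugacies
defined over $\bar k$ form a non-empty set with at most $\#\BiAut(f)$
elements. The group $\Gal(\bar k/k)$ permutes this set, so the
stabilizer of any element has index at most $\#\BiAut(f)$.
\end{proof}

\section{Computation of Dynamical Degrees for a Family of Maps}
\label{section:examples}

\begin{proof}[Proof of Theorem \ref{theorem:main3}]
Let $u=\lfloor(N+1)/2\rfloor$ and $v=N-u$. Then $u,v\ge1$ and
$u(v+1)=\lfloor(N+1)^2/4\rfloor$. In affine coordinates
$(x_1,\dots,x_u,z_1,\dots,z_v)$, define
\[
  f_m=\bigl(x_1(z_1-1),\dots,x_u(z_1-u),\;z_2,\dots,z_v,\;
  z_1+x_1^m+\dots+x_u^m\bigr).
\]
This map commutes with the group $A_m$, of order $m^u$, that multiplies
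the $x_i$ independently by $m$th roots of unity.

Finding the preimages of a general point $(x',z')$ amounts to solving
\[
  z_1+\sum_{i=1}^u\frac{(x_i')^m}{(z_1-i)^m}=z_v'.
\]
So $f_m$ is dominant, with topological degree $\l_N(f_m)=\delta$, where
$\delta=um+1$. Since $\l_N\le\l_1^N$, we have $\l_1(f_m)\to\infty$.

We work on $\PP^u\times(\PP^1)^v$, where every effective divisor is nef.
On this variety $(f^n)^*\le(f^*)^n$ and $(f^n)_*\le(f_*)^n$ on effective
divisor classes. Hence $\l_1$ and $\l_{N-1}$ are at most the spectral
radii of $f^*$ and $f_*$, respectively, on the N\'eron--Severi group.

Let $\xi,\zeta_1,\dots,\zeta_v$ be the hyperplane classes. Then
\[
  f_m^*\xi=\xi+\zeta_1,\qquad
  f_m^*\zeta_j=\zeta_{j+1}\ \ (j<v),\qquad
  f_m^*\zeta_v=m\xi+\zeta_1.
\]
The spectral radius $T>1$ of this matrix satisfies $(T-1)(T^v-1)=m$.
Thus $(T-1)^{v+1}\le m$, and
\[
  \#A_m=m^u\ge\bigl(\l_1(f_m)-1\bigr)^{u(v+1)}.
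\]

It remains to prove cohomological hyperbolicity. Let
$\ell_0,\ell_1,\dots,\ell_v$ be the classes of lines in the factors. The
transpose of $(f_m)_*$ sends $\ell_j$ to the class of the strict
preimage of a general line of that type. By B\'ezout's theorem, this
class is coefficientwise at most the corresponding product of pullbacks
of hyperplane classes. Expanding these products gives the upper bounds
\[
  \ell_0\mapsto(\delta-m)\ell_0+m\ell_1,\qquad
  \ell_j\mapsto\delta\,\ell_{j+1}\ \ (1\le j<v),\qquad
  \ell_v\mapsto u\ell_0+\ell_1.
\]
Divide this matrix by $\delta$ and let $m\to\infty$. The limit is
triangular, with spectral radius $1-1/u<1$. So for large $m$ we have
$\l_{N-1}(f_m)<\delta=\l_N(f_m)$. By log-concavity, $\l_N(f_m)$ is then
strictly larger than all the other dynamical degrees.
\end{proof}

\begin{remark}
For $N\ge3$, these maps have $\max_p\l_p(f_m)=um+1$ and $\#A_m=m^u$ with
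$u\ge2$. So the bound in Theorem~\ref{theorem:main1} cannot be replaced
by one that is linear in the largest dynamical degree, although the
Hacon--McKernan--Xu bound is linear in the volume.
\end{remark}

\end{document}
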